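\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\La}{\mathscr{L}_{\alpha}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Xe}{X^{\mathrm{exc}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pp}{\mathbf{p}}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\Leb}{Leb}

\title{The dimension of stable looptrees from scale invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Curien and Kortchemski that the stable
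looptree of index $\alpha\in(1,2)$ is almost surely a compact metric space of
Hausdorff dimension $\alpha$. The upper bound is obtained by cutting the coding
L\'evy process at successive exit times. The lower bound follows from the ergodic
theorem, applied to dyadic zooms on the past of a fixed time. The proof uses no
fluctuation theory, no change of measure and no estimate on the volume of balls.
\end{abstract}

\section{Introduction}

In this paper, we revisit the Hausdorff dimension of the stable looptrees
$(\La)_{1<\alpha<2}$ of Curien and Kortchemski \cite{CK14}. The space $\La$ is coded
by the normalized excursion of an $\alpha$-stable L\'evy process $X$ with no negative
jumps. Each jump gives a circle whose length is the size of the jump, and the path
prescribes how these circles are arranged into a tree-like space (see
Definition~\ref{def:looptree} below). Our purpose is to give a simple and
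self-contained proof of \cite[Theorem 1.1]{CK14}:

\begin{theorem}[Dimension]\label{thm:dim}
Let $\alpha\in(1,2)$. With probability one, the stable looptree $\La$ is a compact
metric space and $\dim_H(\La)=\alpha$.
\end{theorem}

\paragraph*{Earlier proofs.}
In \cite[Section 3.3]{CK14}, the upper bound comes from cutting the path at its large
jumps and proving exponential moments for the oscillation between two cuts. The lower
bound comes from an estimate on the mass of a small ball around a typical point. It
relies on the Poissonian description of the jumps of $X$ across its supremum, on the
tail of the inverse local time, and on almost sure growth rates of stable processes.
Both bounds are then carried over to the excursion through the stable bridge and the
Vervaat transformation.

The theorem has since been refined and extended. Archer \cite{Arc21} obtains precise
volume estimates by iterating a Williams decomposition. S\'enizergues, Stef\'ansson
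and Stufler \cite{SSS23} treat stable trees with general decorations through a
self-similar gluing construction. Kortchemski and Marzouk \cite{KM24} compute the
dimensions of general L\'evy looptrees from a spinal decomposition and H\"older
estimates; see also \cite{BR22} for a related model. These works prove more than
Theorem~\ref{thm:dim}, and we do not aim to recover their finer results.

\paragraph*{Three simplifications.}
Our argument rests on the following observations.
\begin{enumerate}
\item[(i)] \emph{No transfer to the excursion is needed.} Up to a dilation, $\La$ is
coded by the restriction of $X$ to a random time interval. The statements that we prove
for $X$ hold on all compact intervals at once, and hence on this one.
\item[(ii)] \emph{Only the past of a typical time matters.} It is enough to know that a
typical time $t$ is far, in the looptree, from all \emph{earlier} times. Indeed, on a
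set of such times the bound applies to every pair, since one of its two members is the
later one. Thus balls never have to be controlled.
\item[(iii)] \emph{No tail estimate is needed for this.} With positive probability, a
macroscopic loop separates $t$ from its distant past. By the ergodic theorem, the same
happens at a positive proportion of the dyadic scales, and this already gives the right
exponent.
\end{enumerate}
To our knowledge, this route to the lower bound is new. Several of its ingredients are
not. Bounding distances from below by the loops met along an ancestral line, and from
above by the oscillation of the path, is the idea of \cite[Lemma 2.1]{CK14}. The
formula \eqref{eq:d} for the distance is taken from Khanfir \cite{Kha22}, who studies
it for general c\`adl\`ag excursions. We reprove what we use from these two papers.
Coverings built from exit times are classical for L\'evy processes (see e.g.\
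\cite{PT69}), and the ergodicity of scaling is a known tool for sample path
properties of self-similar processes \cite{Tak89}.

\paragraph*{Outline.}
In Section~\ref{sec:coding}, we define $\La$, check that it is a compact metric space,
and read it off the unconditioned process. Section~\ref{sec:dim} contains the two
bounds on the dimension. The index $\alpha\in(1,2)$ is fixed throughout.

\section{Coding stable looptrees}\label{sec:coding}

\subsection{The stable process and its excursion}

Let $X=(X_t)_{t\ge0}$ be the L\'evy process with no negative jumps such that
$\E[e^{-\lambda X_t}]=e^{t\lambda^\alpha}$ for $\lambda,t\geq0$; see \cite{Ber96} for
background. Its paths are c\`adl\`ag, it has arbitrarily large jumps, it satisfies the
strong Markov property, and $(c^{-1/\alpha}X_{ct})_{t\ge0}$ is distributed as $X$ for
every $c>0$. Set
\[
a=\sup\Big\{t\le1: X_t=\inf_{[0,t]}X\Big\},\qquad
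b=\inf\Big\{t>1: X_t=\inf_{[0,t]}X\Big\}.
\]
Almost surely, $a<b<\infty$ and $X\ge X_a=X_b$ on $[a,b]$. As in \cite{Cha97} and
\cite[Section 2.1]{CK14}, the normalized excursion is defined by
\begin{equation}\label{eq:exc}
\Xe_u=(b-a)^{-1/\alpha}\big(X_{a+u(b-a)}-X_a\big),\qquad 0\le u\le1 .
\end{equation}

\subsection{The looptree distance}

Let $f$ be a c\`adl\`ag function on $[0,1]$ or on $[0,\infty)$ with no negative jumps,
with the convention $f(0-)=f(0)$. Write $\Delta_r=f(r)-f(r-)$, and
$I_r^t=\inf_{[r,t]}f$ for $r\le t$. We say that $r$ is an \emph{ancestor} of $t$, and
write $r\preccurlyeq t$, if $r\le t$ and $f(r-)\le I_r^t$. Put
\[
x_r^t=I_r^t-f(r-)\quad\text{if } r\preccurlyeq t,\qquad\qquad
x_r^t=0\quad\text{otherwise},
\]
so that $x_r^t\in[0,\Delta_r]$. The pseudo-distance
$\delta_r(y,z)=\min(|y-z|,\Delta_r-|y-z|)$ turns $[0,\Delta_r]$ into a circle, the loop
coded by $r$, and $x_r^t$ should be thought of as the point of this loop which is
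closest to $t$. Summing over the countably many jump times, we set
\begin{equation}\label{eq:d}
d_f(s,t)=\sum_r\delta_r(x_r^s,x_r^t).
\end{equation}

For $f=\Xe$, this is the distance of \cite{CK14}. Indeed, let $m$ be the largest common
ancestor of $s$ and $t$. If $r<m$, then $I_m^s$ and $I_m^t$ are at least
$f(m-)\ge\inf_{[r,m)}f$. Hence $I_r^s=\inf_{[r,m)}f=I_r^t$, and the term of index $r$
vanishes. If $r>m$, then $r$ is an ancestor of at most one of $s$ and $t$. Therefore
\[
d_f(s,t)=\delta_m(x_m^s,x_m^t)+\sum_{m<r\preccurlyeq s}\delta_r(0,x_r^s)
+\sum_{m<r\preccurlyeq t}\delta_r(0,x_r^t),
\]
which is the formula used in \cite[Section 2.3]{CK14}.

For $s<t$, we single out the contribution of the loops created after time $s$:
\[
\ell_f(s,t)=\sum_{s<r<t}\delta_r(0,x_r^t).
\]
This quantity is non-increasing in $s$. It depends only on the increments of $f$ on
$[s,t)$, because $I_r^t=\inf_{[r,t)}f$ for $r<t$ in the absence of negative jumps.

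\begin{lemma}[Two bounds]\label{lem:bounds}
The function $d_f$ is a continuous pseudo-distance, and for $s<t$,
\begin{equation}\label{eq:bounds}
\ell_f(s,t)\ \le\ d_f(s,t)\ \le\ f(s)+f(t-)-2I_s^t .
\end{equation}
\end{lemma}

\begin{proof}
We have $x_r^s=0$ for $r>s$. The terms $r\ge t$ of \eqref{eq:d} vanish, since
$x_r^t=0$ for $r>t$ and $\delta_t(0,x_t^t)=\delta_t(0,\Delta_t)=0$. Thus
\[
d_f(s,t)=\ell_f(s,t)+\sum_{r\le s}\delta_r(x_r^s,x_r^t),
\]
and the first inequality follows.

For $r\le t$, the number $x_r^t$ is the length of the possibly empty interval
$A_r^t=(f(r-),I_r^t]$. For fixed $t$ these intervals are disjoint, since
$I_r^t\le f(r'-)$ when $r<r'\le t$. If $s<r<t$, then $A_r^t\subset(I_s^t,f(t-)]$, so
that $\ell_f(s,t)\le f(t-)-I_s^t$. If $r\le s$, then $I_r^t=\min(I_r^s,I_s^t)$, so
$x_r^s-x_r^t$ is the length of $A_r^s\cap(I_s^t,f(s)]$. By disjointness,
$\sum_{r\le s}\delta_r(x_r^s,x_r^t)\le f(s)-I_s^t$. This proves \eqref{eq:bounds}.

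In particular $d_f$ is finite, and it is a pseudo-distance because each term of
\eqref{eq:d} is one. The right-hand side of \eqref{eq:bounds} tends to $0$ as
$t\downarrow s$. It also tends to $0$ as $s\uparrow t$, because $f(t)\ge f(t-)$.
Continuity then follows from the triangle inequality.
\end{proof}

\begin{definition}[\cite{CK14}]\label{def:looptree}
The stable looptree $\La$ is the metric space obtained from $([0,1],d_{\Xe})$ by
identifying points at distance zero.
\end{definition}

By Lemma~\ref{lem:bounds}, $\La$ is a continuous image of $[0,1]$, so it is compact.
It is a random variable for the Gromov--Hausdorff topology, since $d_{\Xe}$ is a random
continuous function on $[0,1]^2$ and the quotient space depends continuously on the
pseudo-distance for the uniform norm. This proves the first assertion of
Theorem~\ref{thm:dim}.

\subsection{Removing the normalization}

From now on, the notation $\Delta_r$, $I_r^t$, $x_r^t$, $\delta_r$ refers to $f=X$, and
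we write $d=d_X$ and $\ell=\ell_X$. Let $s,t\in[a,b]$. For $r\le a$ we have
$I_r^s=I_r^a=I_r^t$, because $X\ge X_a$ on $[a,b]$. So only the times $r\in(a,b]$
contribute to $d(s,t)$, and \eqref{eq:exc} gives
\[
d(s,t)=(b-a)^{1/\alpha}\,d_{\Xe}\Big(\frac{s-a}{b-a},\frac{t-a}{b-a}\Big).
\]
Consequently, the quotient $\LL$ of $([a,b],d)$ is a dilation of $\La$, and it suffices
to prove that $\dim_H(\LL)=\alpha$ almost surely. We denote the projection by
$\pp:[a,b]\to\LL$.

\section{Computing the dimension}\label{sec:dim}

We write $\mathcal H^\gamma$ for the $\gamma$-dimensional Hausdorff measure
\cite[Chapter 4]{Mat95}. Recall that $\mathcal H^\gamma(\LL)<\infty$ implies
$\dim_H(\LL)\le\gamma$, and that $\mathcal H^\gamma(\LL)>0$ implies
$\dim_H(\LL)\ge\gamma$.

\subsection{Upper bound}

\begin{proof}[Proof that $\dim_H(\LL)\le\alpha$]
For $\varepsilon>0$, set $\sigma_0^\varepsilon=0$ and
\[
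\sigma_{k+1}^\varepsilon=\inf\big\{t>\sigma_k^\varepsilon:
|X_t-X_{\sigma_k^\varepsilon}|>\varepsilon\big\},\qquad k\geq0.
\]
By \eqref{eq:bounds}, each interval $[\sigma_k^\varepsilon,\sigma_{k+1}^\varepsilon)$
has $d$-diameter at most $4\varepsilon$. By the strong Markov property and scaling, the
lengths of these intervals are independent copies of $\varepsilon^\alpha\sigma_1^1$.
Since $\sigma_1^1>0$ by right-continuity, we have $q=\E[\exp(-\sigma_1^1)]<1$, and
Markov's inequality gives, for every integer $T\ge1$,
\[
\P(\sigma_n^\varepsilon\le T)\le e^{T/\varepsilon^{\alpha}}q^n .
\]
Choose $K=K(T)$ such that $e^{T/K}q<1$, and take $\varepsilon=(K/n)^{1/\alpha}$. The
bound becomes $(e^{T/K}q)^n$, which is summable in $n$. By the Borel--Cantelli lemma,
almost surely, for every $T$ and all large $n$, the segment $[0,T]$ is covered by $n$
intervals of $d$-diameter at most $4(K/n)^{1/\alpha}$. Taking $T\ge b$, we obtain
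$\mathcal H^\alpha(\LL)\le4^\alpha K<\infty$.
\end{proof}

\subsection{Lower bound}

Fix $\beta>1/\alpha$, and for $t>0$ set
\[
\kappa(t)=\inf_{0\le s<t}\frac{\ell(s,t)}{(t-s)^\beta}.
\]
Since $\ell$ is monotone in $s$, the infimum may be restricted to rational $s$. Hence
$\kappa$ is jointly measurable in $t$ and the path. The lower bound is a consequence of
the following lemma.

\begin{lemma}[Distance to the past]\label{lem:past}
For each fixed $t>0$, we have $\kappa(t)>0$ almost surely.
\end{lemma}

\begin{proof}[Proof that $\dim_H(\LL)\ge\alpha$, assuming Lemma~\ref{lem:past}]
By Fubini's theorem, almost surely, $\kappa(t)>0$ for Lebesgue-almost every $t>0$. As
$a<b$, there is then a random $c>0$ such that $G=\{t\in(a,b]:\kappa(t)\ge c\}$ has
positive Lebesgue measure. Given two distinct points of $G$, apply \eqref{eq:bounds}
and the definition of $\kappa$ at the larger one. This yields
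\[
d(s,t)\ge c\,|t-s|^\beta\qquad\text{for all }s,t\in G .
\]
If $(U_i)$ is any countable cover of $\LL$, the sets $G\cap\pp^{-1}(U_i)$ thus cover $G$
and have Euclidean diameter at most $(\Diam(U_i)/c)^{1/\beta}$. It follows that
\[
\sum_i\Diam(U_i)^{1/\beta}\ge c^{1/\beta}\Leb(G)>0,
\]
so $\mathcal H^{1/\beta}(\LL)>0$. We conclude by letting $\beta\downarrow1/\alpha$ along
a sequence.
\end{proof}

To prove the lemma, we use Birkhoff's ergodic theorem in the following form (see e.g.\
\cite[Chapter 6]{Dur19}). If $Y^0,Y^1,\ldots$ are independent and identically
distributed, if $\Phi$ is a real measurable function and if
$Z_k=\Phi(Y^k,Y^{k+1},\ldots)$, then for every real $z$, almost surely,
\begin{equation}\label{eq:birkhoff}
\frac1n\,\#\{0\le k<n: Z_k>z\}\ \xrightarrow[n\to\infty]{}\ \P(Z_0>z).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:past}]
By scaling, it is enough to treat $t=1$.

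\smallskip
\textsc{First step: one scale.} We check that $\P(\ell(0,1)>0)>0$. Let $\rho$ be the
first time at which $X$ has a jump larger than $1$. The variable $X_{\rho+1}-X_\rho$ is
distributed as $X_1$, which is negative with positive probability because
$\E[e^{-X_1}]>1$. Suppose that $X_{\rho+1}<X_\rho$. The function $u\mapsto I_\rho^u$ is
continuous, as $X$ has no negative jumps. It starts from $X_\rho$ and later takes
smaller values, so it belongs to $(X_{\rho-},X_\rho)$ for all $u$ in some non-empty open
interval. For such $u$ we have $0<x_\rho^u<\Delta_\rho$, whence $\ell(0,u)>0$.
Therefore $\P(\ell(0,u)>0)>0$ for some rational $u>0$, and so for $u=1$ by scaling.

\smallskip
\textsc{Second step: all scales.} For $k\ge0$, set $s_k=1-2^{-k}$ and zoom in on
$[s_k,1)$:
\[
X^k_u=2^{k/\alpha}\big(X_{s_k+2^{-k}u}-X_{s_k}\big),\qquad 0\le u<1 .
\]
Let $Y^k$ be the restriction of $X^k$ to $[0,1/2]$. It records the rescaled increments
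of $X$ on $[s_k,s_{k+1}]$, so the paths $Y^k$ are independent and identically
distributed. Iterating the relation
\[
X^k_{(1+u)/2}=Y^k_{1/2}+2^{-1/\alpha}X^{k+1}_u,\qquad 0\le u<1,
\]
rebuilds $X^k$ from $(Y^k,Y^{k+1},\ldots)$ by a rule that does not depend on $k$. Hence
\eqref{eq:birkhoff} applies to
\[
Z_k=\ell_{X^k}(0,1)=2^{k/\alpha}\,\ell(s_k,1).
\]
By the first step, we may choose $z>0$ with $\P(Z_0>z)>0$. Since $\alpha\beta>1$, it
follows from \eqref{eq:birkhoff} that almost surely
\[
\frac1n\,\#\{k: n\le k\le\alpha\beta n,\ Z_k>z\}\ \xrightarrow[n\to\infty]{}\
(\alpha\beta-1)\,\P(Z_0>z)>0 .
\]
So there is a random $n_0\geq1$ such that, for every $n\ge n_0$, some
$k\in[n,\alpha\beta n]$ satisfies $Z_k>z$. For $s\in(s_{n-1},s_n]$, monotonicity then
gives
\[
\ell(s,1)\ \ge\ \ell(s_k,1)\ \ge\ z\,2^{-k/\alpha}\ \ge\ z\,2^{-\beta n}
\ \ge\ z\,2^{-\beta}(1-s)^\beta .
\]
For the remaining times $s\le s_{n_0-1}$, we have
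$\ell(s,1)\ge\ell(s_{n_0},1)\ge z\,2^{-\beta n_0}$. Altogether
$\kappa(1)\ge z\,2^{-\beta n_0}>0$. This proves the lemma, and with it
Theorem~\ref{thm:dim}.
\end{proof}

\begin{remark}
The covering used for the upper bound shows that $\mathcal H^\alpha(\La)<\infty$ and
that $O(\varepsilon^{-\alpha})$ balls of radius $\varepsilon$ suffice to cover $\La$.
Together with the lower bound, this shows that the packing and Minkowski dimensions of
$\La$ also equal $\alpha$ almost surely, as is known from \cite{Arc21,KM24}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arc21} E.~Archer, Brownian motion on stable looptrees, \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} \textbf{57} (2021). arXiv:1902.01713.

\bibitem{Ber96} J.~Bertoin, \emph{L\'evy processes}, Cambridge University Press, 1996.

\bibitem{BR22} A.~Blanc-Renaudie, Looptree, Fennec, and Snake of ICRT,
arXiv:2203.10891.

\bibitem{Cha97} L.~Chaumont, Excursion normalis\'ee, m\'eandre et pont pour les
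processus de L\'evy stables, \emph{Bull. Sci. Math.} \textbf{121} (1997), 377--403.

\bibitem{CK14} N.~Curien and I.~Kortchemski, Random stable looptrees, \emph{Electron.
J. Probab.} \textbf{19} (2014), no.~108. arXiv:1304.1044.

\bibitem{Dur19} R.~Durrett, \emph{Probability: theory and examples}, 5th ed., Cambridge
University Press, 2019.

\bibitem{Kha22} R.~Khanfir, Convergences of looptrees coded by excursions,
arXiv:2208.11528.

\bibitem{KM24} I.~Kortchemski and C.~Marzouk, Random L\'evy looptrees and L\'evy maps,
arXiv:2402.04098.

\bibitem{Mat95} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces},
Cambridge University Press, 1995.

\bibitem{PT69} W.~E.~Pruitt and S.~J.~Taylor, Sample path properties of processes with
stable components, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{12} (1969), 267--289.

\bibitem{SSS23} D.~S\'enizergues, S.~\"O.~Stef\'ansson and B.~Stufler, Decorated stable
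trees, \emph{Electron. J. Probab.} \textbf{28} (2023). arXiv:2205.02968.

\bibitem{Tak89} K.~Takashima, Sample path properties of ergodic self-similar processes,
\emph{Osaka J. Math.} \textbf{26} (1989), 159--189.

\end{thebibliography}

\end{document}
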